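\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf\Large Aharoni's rainbow cycle conjecture for graphs of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph on $n$ vertices whose edges are colored with $n$ colors, each used at least $k$ times. Aharoni conjectured that $G$ has a rainbow cycle of length at most $\lceil n/k\rceil$. We show that for $n\geq Ck$, where $C$ is an absolute constant, this conjecture is equivalent to the Caccetta--H\"aggkvist conjecture. More precisely, for $k\geq2$, either the color classes are the out-stars of an oriented graph, or $G$ has a rainbow cycle of length at most $(2+o(1))n/(3k-1)$ as $n/k\to\infty$. This bound is asymptotically sharp for every $k\geq 2$. It follows that Aharoni's conjecture holds whenever $n\geq\max\{Ck,2k^2-3k+1\}$.
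\end{abstract}

\section{Introduction}

Unless stated otherwise, graphs are finite and have no loops or multiple edges. Digraphs have no loops or parallel arcs, but may have directed cycles of length two.

Let $G$ be a \emph{colored graph}, that is, a graph with a color on each edge. The edges of one color form a \emph{color class}. A subgraph is \emph{rainbow} if no color appears on it twice, and $\rg(G)$ denotes the length of a shortest rainbow cycle of $G$. We call $G$ an \emph{$(n,k)$-graph} if it has $n$ vertices and $n$ color classes, each of size at least $k$. Taking one edge of each color shows that $\rg(G)\leq n$ for every such graph.

Our subject is the following conjecture.

\begin{conjecture}[Aharoni, see \cite{ADH}]\label{cA}
Every $(n,k)$-graph $G$ satisfies $\rg(G)\leq\lceil n/k\rceil$.
\end{conjecture}

If each arc of an oriented graph is colored by its tail, then the rainbow cycles of the underlying graph are exactly the directed cycles. We call this the \emph{tail coloring}. It shows that Conjecture \ref{cA} contains a well-known conjecture on digraphs.

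\begin{conjecture}[Caccetta and H\"aggkvist \cite{CH}]\label{cCH}
Every digraph with $n$ vertices and minimum out-degree at least $k$ has a directed cycle of length at most $\lceil n/k\rceil$.
\end{conjecture}

Chv\'atal and Szemer\'edi \cite{CS} proved Conjecture \ref{cCH} up to an additive constant. Shen \cite{Shen1} proved it for $n\geq 2k^2-3k+1$, which leaves finitely many cases for each $k$.

Less has been known about Conjecture \ref{cA}. It was proved for $k=2$ by DeVos et al.\ \cite{DeVos}, and for $k=3$ by Clinch, Goerner, Huynh and Illingworth \cite{CGHI}. Hompe and Spirkl \cite{HS} obtained its conclusion when the classes are larger by a constant factor. Hompe and Huynh \cite{HH} proved that $\rg(G)\leq n/k+\alpha_k$, where $\alpha_k$ depends only on $k$, and Hao, Lei, Liu and Xu \cite{HLLX} recently gave a uniform additive bound. We remove the additive term for every $k$ once $n$ is large.

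\begin{theorem}\label{th1}
There is an absolute constant $C$ such that every $(n,k)$-graph $G$ with $n\geq\max\{Ck,2k^2-3k+1\}$ satisfies $\rg(G)\leq\lceil n/k\rceil$.
\end{theorem}

For large $k$ this is exactly Shen's range. The quadratic term is needed only for tail colorings, as the next theorem shows.

\begin{theorem}\label{th2}
There is an absolute constant $C$ such that, for $n\geq Ck$, every $(n,k)$-graph $G$ with $\rg(G)>n/k$ is the tail coloring of an oriented graph with minimum out-degree at least $k$. In particular, Conjectures \ref{cA} and \ref{cCH} are equivalent for each pair $(n,k)$ with $n\geq Ck$.
\end{theorem}

We do not settle the remaining cases of either conjecture. In particular, our results say nothing about the triangle case $n=3k$.

We borrow a term from the work of Li, Ning, Xu and Zhang \cite{LNXZ} on rainbow triangles. They call a color \emph{saturated} by a vertex $v$ if every edge of that color contains $v$. They use the fact that deleting $v$ destroys only the colors it saturates, and they pass from colored graphs to digraphs by orienting monochromatic stars away from their centers. Similar steps appear in our proof. If every vertex of an $(n,k)$-graph with $k\geq2$ saturates a color, then the graph is a tail coloring. Otherwise some vertex can be deleted without losing a color. One such vertex is enough to shorten the rainbow cycles by a constant factor.

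\begin{theorem}\label{th3}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. Let $G$ be an $(n,k)$-graph with $k\geq2$ and $n\geq C_\varepsilon k$. If some vertex of $G$ saturates no color, then
$$\rg(G)\leq\frac{(2+\varepsilon)n}{3k-1}.$$
\end{theorem}

The coefficient $2/(3k-1)$ is best possible for every $k\geq2$. To see this, let $h\geq2$. Take disjoint sets $A_0,\ldots,A_{2h-1}$ of size $k$ and $B_0,\ldots,B_{h-1}$ of size $k-1$, and one more vertex $z$. Give each vertex of $A_i$ the out-neighborhood $A_{i+1}$, with indices modulo $2h$. Give each vertex of $B_i$ the out-neighborhood $B_{i+1}\cup\{z\}$ if $i<h-1$, and $A_h$ if $i=h-1$. Take the tail coloring, and join one vertex $v\in B_0$ to all of $A_0$ in one new color. The result is an $(n,k)$-graph $G$ with $n=(3k-1)h+1$, in which $z$ saturates no color.

A rainbow cycle of $G$ avoiding the new color is directed, and so has length at least $2h$. Any other rainbow cycle consists of an edge $vu$ with $u\in A_0$, and two directed paths from $u$ and $v$ to a common vertex of some $A_j$. If $j\geq h$, both paths have length at least $h$. If $j<h$, the path from $v$ has length at least $2h$. Hence $\rg(G)=2h=2(n-1)/(3k-1)$.

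Theorem \ref{th3} rests on a result about digraphs. For a digraph $D$, we write $a(D)$ for the number of arcs, $N^+(v)$ for the out-neighborhood of $v$, and $\dist(u,v)$ for the directed distance from $u$ to $v$. A \emph{sink} is a vertex of out-degree zero. An assignment $w$ of positive rational weights to the vertices is \emph{admissible} if $w(N^+(v))\geq1$ for every non-sink $v$, where $w(S)=\sum_{x\in S}w(x)$. The point of the next theorem is that its main term does not depend on $|X|$.

\begin{theorem}\label{th4}
Let $D$ be a digraph with an admissible weighting $w$, and let $U$ be its set of non-sinks. Let $0<\delta\leq1$, $W\geq\max\{1,w(V(D))\}$ and $X\subseteq V(D)$. Then $D$ has a subdigraph $F$ containing $X$ such that\\
(1) every vertex of $V(F)\cap U$ has out-degree exactly one in $F$;\\
(2) $V(F)$ can be partitioned into at most $|X|$ directed paths of $F$; and\\
(3) $a(F)\leq(1+\delta)w(U)+10^7|X|W^{1/(1+\delta)}$.
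\end{theorem}

By (2), $F$ contains at most $|X|$ sinks of $D$.

We need two known results.

\begin{theorem}[Shen \cite{Shen1,Shen2}]\label{th5}
A digraph with $n$ vertices and minimum out-degree at least $k\geq1$ has a directed cycle of length at most $\lceil n/k\rceil+73$. If $n\geq2k^2-3k+1$, then it has one of length at most $\lceil n/k\rceil$.
\end{theorem}

\begin{theorem}[Bollob\'as and Szemer\'edi \cite{BS}]\label{th6}
There is an absolute constant $b$ such that, for every integer $j\geq2$, a graph with $e$ edges and at most $e-j$ vertices has a cycle of length at most $be(\log j)/j$.
\end{theorem}

Some parts of the argument have precedents. Dividing into cases by the number of vertices that are not centers of star classes, and looking for rainbow subgraphs with more edges than vertices, follow \cite{DeVos,CGHI,HH}. Random vertex deletion was combined with Theorem \ref{th6} by Aharoni and Guo \cite{AG}. The main new steps are Theorem \ref{th4} and its use when only a bounded number of vertices saturate no color.

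\section{Proofs of the theorems}

\noindent\textbf{Proof of Theorem \ref{th1}.}

Let $C$ be the constant of Theorem \ref{th2}. Either $\rg(G)\leq n/k$, or $G$ is the tail coloring of an oriented graph with minimum out-degree at least $k$. In the second case Theorem \ref{th5} gives a directed cycle of length at most $\lceil n/k\rceil$, and this cycle is rainbow. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{th2}.}

Let $C=\max\{2,C_{1/2}\}$, with $C_{1/2}$ as in Theorem \ref{th3}. Suppose that $n\geq Ck$ and $\rg(G)>n/k$. Then $k\geq2$, and so $\frac52n/(3k-1)\leq n/k$. By Theorem \ref{th3}, every vertex saturates a color. A class with at least two edges is saturated by at most one vertex. Thus the $n$ classes are stars with distinct centers, and directing each star away from its center gives the required oriented graph.

Hence a counterexample to Conjecture \ref{cA} gives one to Conjecture \ref{cCH} with the same $n$ and $k$. Conversely, a counterexample to Conjecture \ref{cCH} with $n\geq2k$ has no directed cycle of length two, and its tail coloring violates Conjecture \ref{cA}. \hfill$\Box$

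\medskip
\noindent\textbf{Proof of Theorem \ref{th3}.}

We use Theorem \ref{th4}, whose proof comes last. Put $L=n/k$ and $g=\rg(G)$. Throughout, $L$ is large in terms of $\varepsilon$. All asymptotic notation refers to $L\to\infty$ with $\varepsilon$ fixed, and is uniform in $k$ and $G$. Since $L/2<2n/(3k-1)$, we may assume that
\begin{equation}\label{e1}
g>L/2.
\end{equation}

Let $V=V(G)$, let $Z$ be the set of vertices that saturate no color, and let $m=|Z|\geq1$. For each $v\notin Z$, choose one color saturated by $v$ and direct its edges away from $v$. The chosen colors are distinct because $k\geq2$. We obtain an oriented graph $D$ on $V$. Its set of sinks is $Z$, and all its other vertices have out-degree at least $k$.

Call the $m$ colors that were not chosen \emph{spare}. We use two observations repeatedly. First, arcs of $D$ with distinct tails, together with edges of distinct spare colors, form a rainbow subgraph of $G$. Second, for each $z\in Z$, every color has an edge avoiding $z$.

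\begin{claim}
$m\leq L^{10}$.
\end{claim}

\begin{proof}
Suppose that $m>L^{10}$. Then $k=n/L\geq m^{0.9}$. We use the standard fact that any $q\geq1$ subsets of an $N$-set, each of size at least $s$, are all met by some set of at most $(N/s)\ln q+1$ elements. It follows by choosing the elements at random.

Each color class covers at least $\sqrt k\geq m^{0.45}$ vertices. Apply the fact to the spare classes that cover only vertices of $Z$. We get a set $Z_1\subseteq Z$ with $|Z_1|\leq m^{0.55}\ln m+1$ such that every spare color $c$ has an edge $e_c$ with an end in $(V\setminus Z)\cup Z_1$.

Let $Z_2$ consist of the vertices of $Z\setminus Z_1$ that lie on some $e_c$. For $z\in Z_2$, choose a spare color $c(z)$ with $z\in e_{c(z)}$, and an edge $f_z$ of color $c(z)$ avoiding $z$. The colors $c(z)$ are distinct, since each $e_c$ has at most one end in $Z_2$.

Let $X$ be the set of ends outside $Z$ of the edges $e_c$ and $f_z$. Then $|X|\leq4m$, so some set of at most $L\ln(4m)+1$ vertices meets $N^+(x)$ for every $x\in X$. Let $S$ be the union of this set and $Z_1$. Then $|S|\leq m^{0.6}$.

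Define a forest $T$ on $S\cup X\cup Z_2$ as follows. Join each $x\in X\setminus S$ to one out-neighbor in $S$. Attach each $z\in Z_2\setminus S$ by the edge $e_{c(z)}$, whose other end is in $X\cup S$. The forest $T$ is rainbow and has $|S|$ components, each of diameter at most four. The vertices of $Z_2\setminus S$ are leaves of $T$.

We now find a set $E$ of edges with both ends in $T$ such that $T\cup E$ is rainbow, modifying $T$ if necessary. If $m-|Z_2|\geq m^{0.8}$, let $E$ consist of the edges $e_c$ whose colors are not of the form $c(z)$. Then $|E|\geq m^{0.8}$, and we put $N=m^{0.6}$.

If $m-|Z_2|<m^{0.8}$, add the missing vertices of $Z$ to $T$ as isolated vertices, and put $N=2m^{0.8}$. Delete each vertex of $Z_2\setminus S$ from $T$ independently with probability $1/2$. Let $E$ consist of the edges $f_z$ for which $z$ is deleted but neither end of $f_z$ is deleted. Each $z\in Z_2\setminus S$ contributes with probability at least $1/8$, and $|Z_2\setminus S|\geq m/2$. So we can ensure that $|E|\geq m/16$.

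In both cases $T\cup E$ is rainbow, $T$ has at most $N$ components, and $|E|\geq2N^{6/5}$. Contract the components of $T$. The resulting multigraph has a cycle of length at most ten, where loops and pairs of parallel edges count as cycles. Otherwise it would be simple, it would have a subgraph of minimum degree at least $2N^{1/5}$, and a ball of radius five in this subgraph would have more than $N$ vertices. Lifting the cycle to $T\cup E$ gives $g\leq50$, contrary to \eqref{e1}.
\end{proof}

\begin{claim}
$m$ is at most an absolute constant.
\end{claim}

\begin{proof}
Assume that $m>84$. For each spare color, mark at most three of its edges so that no vertex of $Z$ lies on all of them. To do so, take any edge and, for each of its ends in $Z$, an edge avoiding that end. Let $X$ be the set of ends outside $Z$ of the marked edges. Then $|X|\leq6m$.

Let $P$ be the set of vertices with at least two out-neighbors in $Z$. Delete from $D-Z$ all arcs with tails in $P$. Every remaining vertex outside $P$ has out-degree at least $k-1$, so the constant weighting $1/(k-1)$ is admissible. Theorem \ref{th4}, with $\delta=1$ and $W=2L$, gives a subdigraph $F$ containing $X$ with
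$$a(F)=O(L+m\sqrt L)\quad\text{and}\quad|V(F)\cap P|\leq6m.$$
For each vertex of $V(F)\cap P$, mark two arcs of $D$ from it to $Z$.

Delete each vertex of $Z$ independently with probability $p=1/42$. Call a spare color, or a vertex of $V(F)\cap P$, \emph{lost} if none of its marked edges survives. A vertex is lost with probability $p^2$. A color is lost only if at least two of the at most six ends of its marked edges are deleted, which has probability at most $15p^2$.

Let $H$ be the graph on $V(F)$ and the surviving vertices of $Z$ that consists of $F$ and one surviving marked edge for each color and each vertex that is not lost. Then $H$ is rainbow and $|E(H)|\leq a(F)+7m$. Moreover, $|E(H)|-|V(H)|$ equals the number of deleted vertices minus the number of lost vertices and colors. Its expectation is therefore at least $pm-21p^2m=m/84$.

Fix an outcome that attains this value, and apply Theorem \ref{th6} with $j=\lceil m/84\rceil$. We get
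$$g=O\Big(\frac{L\log m}{m}+\sqrt L\log m\Big),$$
with an absolute implied constant. The second term is $o(L)$ by Claim 1. The claim now follows from \eqref{e1}.
\end{proof}

Fix $z\in Z$. Choose one edge of each spare color avoiding $z$. Let $E_0$ be the set of these $m$ edges, and from now on let $X$ be the set of their ends. By Claim 2, $|X|=O(1)$.

Choose $\delta\in(0,1/2]$, depending only on $\varepsilon$, with $2(1+\delta)^2<2+\varepsilon$. Put $d=\lceil1/\delta\rceil$. With distances taken in $D$, let
$$Q=\{x\in V:\dist(x,z)\leq d\},\qquad n_1=|Q|,\qquad n_2=n-n_1.$$
We bound $g$ twice, first allowing cycles through $z$ and then avoiding $z$.

\begin{claim}
$g\leq(1+\delta)n_2/k+o(L)$.
\end{claim}

\begin{proof}
Delete from $D$ all arcs with tails in $Q$, and give each vertex weight $1/k$. Theorem \ref{th4}, with $W=L$, gives a subdigraph $F$ containing $X$ with at most $(1+\delta)n_2/k+o(L)$ arcs and at most $|X|$ vertices in $Q$.

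For each vertex of $Q\setminus\{z\}$, fix one arc of $D$ that leads closer to $z$. Enlarge $F$ by following these arcs from each vertex of $V(F)\cap Q$ to $z$. This adds at most $d|X|$ arcs. Now every vertex of $F$ outside $Z$ has out-degree exactly one. Hence $F\cup E_0$ is rainbow and has
$$|V(F)\setminus Z|+m\geq|V(F)|$$
edges. It therefore contains a cycle, of length at most $a(F)+m$.
\end{proof}

\begin{claim}
$\displaystyle\frac32g\leq(1+\delta)^2\Big(\frac{n_1}{k-1}+\frac{n_2}{k}\Big)+o(L)$.
\end{claim}

\begin{proof}
Give weight $1/(k-1)$ to each vertex of $Q$ and weight $1/k$ to every other vertex. Call $x$ \emph{special} if $z\in N^+(x)$ and $N^+(x)\not\subseteq Q$. For each special $x$, choose $y(x)\in N^+(x)\setminus Q$. Every out-neighbor of $y(x)$ has distance at least $d\geq2$ to $z$, so it is neither $x$ nor $z$.

Form $D'$ from $D-z$ by replacing the out-neighborhood of each special vertex $x$ with $N^+(y(x))$, which may be empty. A non-sink of $D'$ has either at least $k$ out-neighbors, or at least $k-1$ out-neighbors in $Q$. So the weighting is admissible for $D'$. Theorem \ref{th4}, with $W=2L$, gives a subdigraph $F'$ of $D'$ containing $X$ with
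\begin{equation}\label{e2}
a(F')\leq(1+\delta)\Big(\frac{n_1}{k-1}+\frac{n_2}{k}\Big)+o(L).
\end{equation}

Consider a directed path of $F'$. A special vertex has distance one to $z$, while its successor has distance at least $d$. An arc leaving a non-special vertex is an arc of $D$, so it lowers the distance to $z$ by at most one. Thus any two special vertices on the path are at least $d$ steps apart. By (2) of Theorem \ref{th4}, the number of special vertices in $F'$ is at most
$$|V(F')|/d+|X|\leq\delta a(F')+2|X|.$$

For each special vertex $x$ of $F'$, replace its outgoing arc $xu$ with the two arcs $xy(x)$ and $y(x)u$. If $x$ has no outgoing arc, then $y(x)\in Z$, and we add only the arc $xy(x)$. The result is a subdigraph of $D-z$ in which every vertex outside $Z$ has an outgoing arc. Keep exactly one such arc at each of these vertices, and call the result $F$. Then
\begin{equation}\label{e3}
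a(F)\leq(1+\delta)a(F')+2|X|.
\end{equation}

The graph $H=F\cup E_0$ is rainbow. It contains at most $m-1$ vertices of $Z$, so it has more edges than vertices. Hence it contains two distinct cycles, and their symmetric difference contains a third cycle. No edge lies on all three, so
$$3g\leq2|E(H)|=2(a(F)+m).$$
The claim follows from \eqref{e2} and \eqref{e3}.
\end{proof}

Add $k-1$ times the inequality of Claim 4 to that of Claim 3. Since $kL=n$, we obtain
$$\frac{3k-1}{2}\,g\leq(1+\delta)^2\Big(n_1+\frac{(k-1)n_2}{k}+\frac{n_2}{k}\Big)+o(n)=\big((1+\delta)^2+o(1)\big)n.$$
By the choice of $\delta$, this gives $g\leq(2+\varepsilon)n/(3k-1)$ when $L$ is large. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{th4}.}

We grow a walk from each vertex of $X$. Each stretch of a walk is paid for by the weight of new vertices that can reach it quickly, and a walk is finished once it comes close to a vertex that has already paid.

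Put $R=\lceil153^3W^{1/(1+\delta)}\rceil$. For $S\subseteq V(D)$, let $D_S$ be obtained from $D$ by deleting all arcs with tails in $S$. The weighting $w$ remains admissible. In the next two claims, distances and neighborhoods are taken in a fixed $D_S$, and $B_r(v)=\{x:\dist(v,x)\leq r\}$. Call a vertex $v$ \emph{free} if $B_R(v)$ contains no sink of $D_S$ and no vertex of a directed cycle of $D_S$ of length at most $R$.

\setcounter{claim}{0}
\begin{claim}
If $v$ is free, $r\geq0$ is an integer and $\dist(v,y)+r\leq R$, then $w(B_r(y))\geq r-74$.
\end{claim}

\begin{proof}
We may assume that $r>74$. Let $B=B_r(y)\subseteq B_R(v)$. Define a digraph $D^*$ on $B$. Vertices at distance less than $r$ from $y$ keep their out-neighborhoods, and vertices at distance exactly $r$ receive the out-neighborhood $N^+(y)$. Every out-neighborhood in $D^*$ has weight at least one.

A directed cycle of $D^*$ that avoids the vertices at distance $r$ is a cycle of $D_S$, so it has length more than $R$. Any other directed cycle contains a path of $D_S$ from $N^+(y)$ to a vertex at distance $r$, and one further arc. Thus every directed cycle of $D^*$ has length at least $r$.

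Let $N$ be a common denominator of the weights. Replace each $x\in B$ with an independent set of $Nw(x)$ copies, and each arc with all arcs between the corresponding copies. The new digraph has $Nw(B)$ vertices, minimum out-degree at least $N$, and no directed cycle of length less than $r$. Theorem \ref{th5} gives $r\leq\lceil w(B)\rceil+73\leq w(B)+74$.
\end{proof}

\begin{claim}
If $v$ is free, then there is a vertex $x\in B_R(v)$ for which the set $I(x)=\{y\in B_R(v):\dist(y,x)\leq R\}$ satisfies
$$\dist(v,x)+1\leq(1+\delta)w(I(x)).$$
\end{claim}

\begin{proof}
Suppose that there is no such vertex. For $0\leq r\leq R$, put
$$\beta_r=w(B_r(v)),\qquad\sigma_r=\sum_{y\in B_r(v)}w(y)\big(r-\dist(v,y)\big)=\sum_{i=0}^{r-1}\beta_i.$$
Let $M_r$ be the sum of $w(y)w(x)$ over all pairs $(y,x)$ with $\dist(v,y)+\dist(y,x)\leq r$. Summing first over $x$ and using Claim 1, we get
$$M_r\geq\sigma_r-74\beta_r.$$
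Each such pair has $x\in B_r(v)$ and $y\in I(x)$. So our assumption gives
$$(1+\delta)M_r\leq\sum_{x\in B_r(v)}w(x)\big(\dist(v,x)+1\big)=(r+1)\beta_r-\sigma_r.$$
As $\delta\leq1$, these inequalities imply $(2+\delta)\sigma_r\leq(r+149)\beta_r$. Hence, for $r<R$,
$$\sigma_{r+1}=\sigma_r+\beta_r\geq\Big(1+\frac{2+\delta}{r+149}\Big)\sigma_r\geq\Big(\frac{r+152}{r+151}\Big)^{2+\delta}\sigma_r.$$
The last step uses $2u/(2+u)\leq\ln(1+u)\leq u$ for $u\geq0$.

Since $v$ is not a sink, $\sigma_2\geq\beta_1\geq1$. It follows that $\sigma_R\geq(R/153)^{2+\delta}$. On the other hand, $\sigma_R\leq RW$. Thus $R^{1+\delta}\leq153^{2+\delta}W$, contrary to the choice of $R$.
\end{proof}

We now construct the walks. Initially $S$ is the set of sinks of $D$. It only grows during the construction, so it is always the set of sinks of $D_S$. Treat the vertices of $X$ one at a time, starting a new directed walk at each. Let $v$ be the current end of the walk.

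If $v$ is free in $D_S$, take $x$ and $I(x)$ from Claim 2. Extend the walk along a shortest path to $x$, and then along one arc leaving $x$. Add $I(x)$ to $S$, and continue from the new end. This step uses at most $(1+\delta)w(I(x))$ arcs. The set $I(x)$ contains $x$ and is disjoint from the previous $S$. Each of its vertices has a path in $D$ of length at most $R$ to $x$, a vertex that some walk has already left.

If $v$ is not free, extend the walk by at most $R$ arcs to a vertex $u$ that lies in $S$ or on a directed cycle of length at most $R$. If $u$ is a sink of $D$, stop there. If $u$ belongs to an earlier set $I(x)$, continue in $D$ to $x$ and stop. Otherwise go once around the cycle and stop. This last step uses at most $2R$ arcs, and it ends at a sink of $D$ or at a vertex that some walk has already left.

The sets added to $S$ are nonempty, pairwise disjoint subsets of $U$. So the construction terminates, and the total length of the walks is at most
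$$(1+\delta)w(U)+2R|X|\leq(1+\delta)w(U)+10^7|X|W^{1/(1+\delta)}.$$
In the union of the walks, every vertex of $U$ that occurs has an outgoing arc. Keep exactly one at each such vertex, and let $F$ be the part of the resulting digraph that is reachable from $X$. Then (1) and (3) hold. For (2), start at the vertices of $X$ in turn, skipping those already visited, and follow the arcs of $F$ for as long as they lead to unvisited vertices. \hfill$\Box$

\end{document}
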